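# Tangles and highly connected minors: order five, polynomial bounds for all orders, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmesin and Kurkofka proved that internal 4-connectivity characterises 4-tangles. They conjectured that some connectivity property characterises $k$-tangles for every $k$. We prove the conjecture for $k=5$ and disprove it for all sufficiently large $k$. For every $k\ge3$, we show that each $k$-tangle is lifted from a 3-connected minor with $O(k^7)$ edges in which the small side of each separation of order $t<k$ has $O(t^7)$ edges. In particular, the excluded minors for graph branch-width have polynomial size.

## 1. Introduction

For an edge set $X$ in a finite graph $G=(V,E)$, let $V(X)$ be the set of vertices incident with $X$. Put $\partial X=V(X)\cap V(E-X)$, and call $\lambda(X)=|\partial X|$ the *order* of $X$.

For $k\ge3$, a *$k$-tangle* is a family $\mathcal T$ of edge sets of order less than $k$, called *small*, such that:

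- **(T1)** if $\lambda(X)<k$, then $X$ or $E-X$ is small;
- **(T2)** no three small sets cover $E$;
- **(T3)** every single edge is small.

This is the standard edge form of the definition used in [CK]: a vertex separation $(A,B)$ of order less than $k$ belongs to the tangle exactly when $E(G[A])$ is small.

Let $H$ be a minor of $G$, with $E(H)\subseteq E$. A $k$-tangle $\mathcal S$ of $H$ *lifts* to $\mathcal T$ if $X\cap E(H)\in\mathcal S$ for all $X\in\mathcal T$. We then say that $\mathcal T$ *survives* in $H$. Every $k$-tangle of $H$ lifts to a unique $k$-tangle of $G$ [RS, (6.1)].

A graph property *characterises $k$-tangles* if every graph with the property has a unique $k$-tangle, and every $k$-tangle survives in some minor with the property.

### Previous results

- Building on Grohe [Gr], Carmesin and Kurkofka [CK] proved that internal 4-connectivity characterises 4-tangles. They conjectured that every order has a characterising connectivity property. To my knowledge, no case $k\ge5$ had been decided.
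- For matroids, tangles of order at least 4 survive in weakly 4-connected minors [BJOSW], and 4-tangles survive in internally 4-connected minors [BCHKLW].
- Li and Chen [LC] showed that matroid tangles of any order survive in minors where each low-order separation has a side of bounded size. Their bound is doubly exponential in the order of the separation. Their minors also preserve the breadth of the tangle, which we do not consider.
- Albrechtsen, von Bergen, Jacobs, Knappe and Wollan [ABJKW] showed that every $k$-tangle in a graph survives in a topological minor with $O(3^{k^{k^5}})$ edges.
- Geelen, Gerards, Robertson and Whittle [GGRW] bounded the size of excluded minors for matroids of branch-width at most $k$ by $(6^k-1)/5$. I know of no earlier subexponential bound, even for graphs.

### New results

Call $X$ *$\ell$-branched* if $|X|\le1$, or if $\lambda(X)\le\ell$ and $X$ is the disjoint union of two nonempty $\ell$-branched sets.

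**Theorem 1.** *Let $k\ge3$. Every $k$-tangle in a graph is the lift of a $k$-tangle $\mathcal S$ in a simple 3-connected minor $H$ with the following properties.*

1. *$|E(H)|\le 6\binom{k+5}{7}+1$.*
2. *Every $X\in\mathcal S$ of order $t$ has at most $\binom{t+6}{7}$ edges. For $t=2,3,4$ it has at most $1,4,21$ edges, respectively.*
3. *Every $X\in\mathcal S$ of order at most $(3k+1)/4$ is $(k-1)$-branched, and hence is small in every $k$-tangle of $H$.*

For $k\le5$, part 3 makes $\mathcal S$ the only $k$-tangle of $H$. Call a simple 3-connected graph *branch-5-connected* if the following holds whenever $\lambda(X)\le4$: exactly one of $X$ and $E-X$ is 4-branched, and that side has at most 21 edges, and at most 4 edges if $\lambda(X)\le3$.

**Theorem 2.** *Branch-5-connectivity characterises 5-tangles.*

For large $k$, the uniqueness required by the conjecture cannot be achieved.

**Theorem 3.** *For every sufficiently large $k$ there is a graph with a $k$-tangle $\mathcal T$ such that every minor in which $\mathcal T$ survives has at least two $k$-tangles. Hence no graph property characterises $k$-tangles.*

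**Corollary 4.** *Let $k\ge3$. Every minor-minimal graph of branch-width at least $k$ has at most $6\binom{k+5}{7}+1$ edges. Every $k$-tangle survives in a topological minor with at most $18\binom{k+5}{7}+3$ edges.*

**Tools and credit.** We use the duality theorem [RS, (4.3)]: for $k\ge3$, a graph has no $k$-tangle exactly when its branch-width is less than $k$, that is, when $E$ is $(k-1)$-branched. We also use that gammoids are representable over $\mathbb R$ [Ma].

The idea of comparing partitions in $G\backslash e$ and $G/e$ comes from [GGRW]. The use of gammoid representations to bound cut structure follows Kratsch and Wahlström [KW]. Our main new step is Lemma 3.2, which allows a dimension argument in place of an exponential recursion.

## 2. Preliminaries

We allow loops and parallel edges, and discard isolated vertices. The function $\lambda$ is symmetric and submodular. Hence also
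$$\lambda(X)+\lambda(Y)\ge\lambda(X-Y)+\lambda(Y-X).$$
By (T1) and (T2):

> **(S)** A set of order less than $k$ that is covered by two small sets is small.

In particular, $(k-1)$-branched sets are small in every $k$-tangle.

Fix an edge $e$ and a minor $G'\in\{G\backslash e,G/e\}$, with order function $\lambda'$. For $Z\subseteq E-e$, write
$$\bar Z=E-e-Z,\qquad \delta(Z)=\lambda(Z+e)-\lambda'(Z).$$
Let $a(Z)$ be the number of ends of $e$ in $V(\bar Z)$. Inspecting the ends of $e$ gives the following formulas.

- For deletion, $\delta(Z)$ is the number of ends of $e$ in $V(\bar Z)-V(Z)$.
- For contraction, $\delta(Z)=a(Z)$ if no end of $e$ is in $V(Z)$. Otherwise $\delta(Z)=\max\{a(Z)-1,0\}$.

In both cases $\delta(Z)$ does not increase when $Z$ grows. Together with submodularity of $\lambda'$, this gives, for $e\in P\subseteq E$,
$$\lambda'(Z)+\lambda(P)\ge\lambda(Z\cup P)+\lambda'(Z\cap P).\tag{1}$$
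Replacing $Z$ by $\bar Z$ gives
$$\lambda'(Z)+\lambda(P)\ge\lambda(Z-P)+\lambda'(P-Z-e).\tag{2}$$

Call $Z$ *new* in $G'$ if $\lambda'(Z)<\min\{\lambda(Z),\lambda(Z+e)\}$. Equivalently, both $\delta(Z)$ and $\delta(\bar Z)$ are positive. The formulas show that then $e$ is not a loop, $\delta(Z)=1$, and:

- **(N1)** if $Z$ is new in $G\backslash e$, one end of $e$ lies in $V(Z)-V(\bar Z)$ and the other lies in $V(\bar Z)-V(Z)$;
- **(N2)** if $Z$ is new in $G/e$, both ends of $e$ lie in $V(Z)\cap V(\bar Z)$.

Call $(G,\mathcal T)$ *minimal* if $\mathcal T$ survives in no $G\backslash e$ and in no $G/e$. Since lifts compose, it suffices to prove that minimal pairs have the properties in Theorem 1. In Lemmas 3.1–4.4, $(G,\mathcal T)$ is minimal and $\mathcal T$ has order $k\ge3$.

## 3. The polynomial bounds

Fix a small set $X$ of order $t$. For $Q\subseteq X$, put
$$r(Q)=\min\{\lambda(P):Q\subseteq P\subseteq X\}\le t.$$
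Given $e\in X$ and $G'\in\{G\backslash e,G/e\}$, call $Q\subseteq X-e$ *exposed* in $G'$ if $\lambda'(Q)<r(Q+e)$. Partitions may have empty parts.

**Lemma 3.1.** *For each $e\in X$ and each choice of $G'$, the set $X-e$ has a partition into two or three exposed sets.*

*Proof.* Suppose not. Call $W\subseteq E$ a *proxy* of $Z\subseteq E-e$ if $\lambda(W)<k$ and $W-X=Z-X$. By (S), if one proxy of $Z$ is small, then all are.

Let $\lambda'(Z)<k$. If $Z\cap X$ is not exposed, there is a set $P$ with
$$(Z\cap X)+e\subseteq P\subseteq X,\qquad \lambda(P)\le\lambda'(Z\cap X).\tag{3}$$
By (1), $Z\cup P$ is then a proxy of $Z$. By assumption, this applies to $Z$ or to $\bar Z$. Taking complements shows that both have proxies.

Let $\mathcal T'$ consist of the sets $Z$ with $\lambda'(Z)<k$ whose proxies are small. It satisfies (T1). It contains $W-e$ for every $W\in\mathcal T$, so it satisfies (T3). By (S), it is closed under taking subsets of order less than $k$. Since $\mathcal T$ does not survive in $G'$, some $Z_1,Z_2,Z_3\in\mathcal T'$ cover $E-e$.

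Choose them to minimise first $\sum\lambda'(Z_i)$ and then $\sum|Z_i|$. They are pairwise disjoint, because for $i\ne j$ we have $\lambda'(Z_i-Z_j)\le\lambda'(Z_i)$ or $\lambda'(Z_j-Z_i)\le\lambda'(Z_j)$. We may therefore assume that $Z_1\cap X$ is not exposed. Take $P$ as in (3) for $Z_1$.

Every $Q$ with $Z_1\cap X\subseteq Q\subseteq X-e$ satisfies
$$\lambda'(Q)\ge\lambda'(Z_1\cap X)\ge\lambda(P).$$
Otherwise submodularity would give $\lambda'(Z_1\cup Q)<\lambda'(Z_1)$. As $Z_1\cup Q$ has the same proxies as $Z_1$, this would contradict our choice.

For $j=2,3$, apply this to $Q=P-Z_j-e$. Then (2) gives $\lambda(Z_j-P)\le\lambda'(Z_j)$. So $Z_1\cup P$, $Z_2-P$ and $Z_3-P$ are proxies of $Z_1$, $Z_2$ and $Z_3$. They are small and cover $E$, a contradiction. ∎

We next represent $r$ linearly. In the graph $(V(X),X)$, the set $\partial P$ separates $V(Q)$ from $\partial X$ whenever $Q\subseteq P\subseteq X$. Conversely, let $S$ be any such separator. Adding to $Q$ all edges at vertices reachable from $V(Q)-S$ in $(V(X),X)-S$ gives a set $P$ with $\partial P\subseteq S$.

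By Menger's theorem, $r(Q)$ is thus the maximum number of disjoint $V(Q)$–$\partial X$ paths. This is the rank of $V(Q)$ in a gammoid of rank $t$. Represent this gammoid in $\mathbb R^t$, and let $L_f$ be the span of the vectors of the ends of the edge $f$. Then
$$r(Q)=\dim L(Q),\qquad\text{where } L(Q)=\sum_{f\in Q}L_f.$$

Say that $Q$ *misses* $e$ if $r(Q)<r(Q+e)$, that is, if $L_e\not\subseteq L(Q)$. This property passes to subsets of $Q$.

**Lemma 3.2.** *For each $e\in X$, the set $X-e$ is the union of seven sets, not necessarily distinct, that miss $e$.*

*Proof.* Take exposed partitions $(A_i)$ for $G\backslash e$ and $(B_j)$ for $G/e$. An exposed set $Q$ satisfies
$$\lambda'(Q)<r(Q+e)\le\lambda(Q+e).$$
If $Q$ is not new, then $r(Q)\le\lambda(Q)=\lambda'(Q)$, so $Q$ misses $e$. If $Q$ is new, then $\delta(Q)=1$, so $r(Q+e)=\lambda(Q+e)$.

We claim that every set $Q=A_i\cap B_j$ misses $e$. We may assume that $A_i$ and $B_j$ are both new.

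If $r(K)=\lambda(K)$, then submodularity gives $\lambda(P\cap K)\le\lambda(P)$ for every $P\subseteq X$. Applying this with $K=A_i+e$ and then with $K=B_j+e$ shows that $r(Q+e)=\lambda(Q+e)$.

By (N2), $\partial(Q+e)$ consists of $\partial Q$ together with both ends of $e$. By (N1), one of these ends is not in $V(Q)$. Hence
$$r(Q)\le\lambda(Q)<\lambda(Q+e)=r(Q+e),$$
which proves the claim.

By (N1), at most two of the disjoint sets $A_i$ are new. Split each new $A_i$ into the sets $A_i\cap B_j$, and keep the others whole. This gives at most seven sets. ∎

**Lemma 3.3.** *$|X|\le\binom{t+6}{7}$.*

*Proof.* For each $e\in X$, take sets $Q_1,\dots,Q_7$ from Lemma 3.2. Choose $x_e\in L_e$ outside all seven spaces $L(Q_i)$. For each $i$, choose a linear form that vanishes on $L(Q_i)$ but not at $x_e$. Let $p_e$ be the product of these forms.

Then $p_e(x_e)\ne0$, while $p_e(x_f)=0$ for all $f\in X-e$. So the $p_e$ are linearly independent. They are homogeneous of degree 7 in $t$ variables, and the space of such polynomials has dimension $\binom{t+6}{7}$. ∎

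**Lemma 3.4.** *For each $e\in E$, six small sets cover $E-e$. Hence $|E|\le6\binom{k+5}{7}+1$.*

*Proof.* Suppose not. Call a set *light* if two small sets cover it. In either minor $G'$, the light sets of order less than $k$ satisfy (T2) and (T3), and they include $W-e$ for all $W\in\mathcal T$. By minimality they fail (T1).

So there are sets $A$ in $G\backslash e$ and $B$ in $G/e$, each of order less than $k$ there, such that none of $A,\bar A,B,\bar B$ is light. By (T1) for $\mathcal T$, both $A$ and $B$ are new. We have
$$\lambda(A\cap B)+\lambda(\bar A\cap\bar B)\le\lambda_{G\backslash e}(A)+\lambda_{G/e}(B)+1\le2k-1.$$
Indeed, submodularity holds at each vertex other than the ends of $e$. Those ends contribute at most 2 to the left side, by (N1). The contracted vertex contributes 1 to $\lambda_{G/e}(B)$, by (N2).

Thus one of $A\cap B$ and $\bar A\cap\bar B$ has order less than $k$. It is small, because its complement contains $\bar A$ or $A$. Likewise, one of $A\cap\bar B$ and $\bar A\cap B$ is small. These two small sets cover one of $A,\bar A,B,\bar B$, a contradiction. ∎

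## 4. Low orders and uniqueness

**Lemma 4.1.** *Small sets of order at most 1 are empty, and small sets of order 2 are single edges. The graph $G$ is simple and 3-connected.*

*Proof.* By Lemma 3.3, small sets of order 0 are empty, and those of order 1 are single edges. Suppose $\partial\{e\}=\{v\}$, and take another edge $f$ at $v$. Then $\partial\{e,f\}\subseteq\partial\{f\}$. So $X=\{e,f\}$ is small, and $\{f\}$ does not miss $e$ in $X$. This contradicts Lemma 3.2.

If $X$ is small of order 2, it follows that $r(\{f\})=2$ for all $f\in X$. Lemma 3.2 then gives $|X|=1$.

Consequently $G$ has no loops, parallel edges or vertices of degree less than 3. A vertex cut of size at most 2 would give a set of order at most 2 with at least three edges on each side. Neither side could be small. ∎

**Lemma 4.2.** *Let $X$ be small of order $t$, and let $e=uv\in X$ with $u\in\partial X$. Then one of the following holds.*

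- **(a)** *$X-e$ has a partition into three sets of order at most $t-1$.*
- **(b)** *$X$ has a partition into sets $X_1,X_2,X_3$ of orders at most $t,t-1,t-1$. Moreover, $X_1$ contains all edges of $G$ at $v$, and $e$ is its only edge at $u$.*

*If $v\in\partial X$, or if $e$ is the only edge of $X$ at $u$, then (a) holds.*

*Proof.* Exposed sets have $\lambda'\le t-1$, so exposed sets that are not new have $\lambda\le t-1$. Take an exposed partition for $G\backslash e$. If no part is new, then (a) holds.

Since $u$ has an edge outside $X$, a new part contains all edges at $v$ other than $e$, and none at $u$, by (N1). So at most one part is new, and adding $e$ to it gives (b). This cannot happen if $v\in\partial X$.

If $e$ is the only edge of $X$ at $u$, use $G/e$ instead. By (N2), no part is new. ∎

**Lemma 4.3.** *Small sets of order 3 have at most 4 edges. Small sets of order 4 have at most 21 edges.*

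*Proof.* Let $X$ be small of order 3. Outcome (a) gives $|X|\le4$. In outcome (b), the last sentence of Lemma 4.2 applies to $X_1$. So $|X_1|\le4$ and $|X|\le6$.

Suppose $|X|\ge5$. Then (a) never holds. Hence no edge of $X$ has both ends in $\partial X$, and each vertex of $\partial X$ meets at least two edges of $X$. Since $G$ is simple with minimum degree at least 3, the set $X$ forms a $K_{2,3}$.

In (b), the set $X_1$ must now consist of the three edges at one vertex outside $\partial X$ and one edge at the other such vertex. This set has order 4, a contradiction.

If $X$ has order 4, the same argument gives $|X|\le1+3\cdot4=13$ in (a), and $|X|\le13+2\cdot4=21$ in (b). ∎

**Lemma 4.4.** *Every small set $X$ of order $t\le(3k+1)/4$ is $(k-1)$-branched.*

*Proof.* We use induction on $|X|$, and may assume $|X|\ge2$. Choose $e=uv\in X$ with $u\in\partial X$. If $\lambda(X-e)\le t$, apply the induction hypothesis to $X-e$. Otherwise both $u$ and $v$ lie in $V(X-e)$.

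In that case $X$ has a partition into proper subsets $X_1,X_2,X_3$ of orders at most $t,t-1,t-1$. This is immediate in outcome (b) of Lemma 4.2. In outcome (a), add $e$ to a part incident with $v$. By induction, each $X_i$ is $(k-1)$-branched.

We have
$$\sum_{i<j}\lambda(X_i\cup X_j)\le\lambda(X)+\sum_i\lambda(X_i)\le4t-2<3k.$$
For the first inequality, consider a vertex incident with exactly $2$, $3$ or $4$ of the sets $X_1,X_2,X_3,E-X$. It contributes $2$, $3$ or $3$, respectively, to the left side, and $2$, $3$ or $4$ to the right side.

Thus some $X_i\cup X_j$ has order less than $k$. So this union is $(k-1)$-branched, and hence so is $X$. ∎

**Proof of Theorem 1.** Combine Lemmas 3.3, 3.4, 4.1, 4.3 and 4.4. ∎

**Proof of Theorem 2.** In a branch-5-connected graph, $E$ is not the disjoint union of two 4-branched sets. So the graph has a 5-tangle, by duality. Every 5-tangle contains all 4-branched sets, so this tangle is unique.

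Conversely, apply Theorem 1 with $k=5$. Since $(3k+1)/4=4$, the small sets of $H$ are exactly its 4-branched sets. By part 2 of that theorem, $H$ is branch-5-connected. ∎

**Proof of Corollary 4.** The first statement follows from Theorem 1 and duality.

For the second, take a model of the minor $H$ from Theorem 1 in which each branch set is a minimal tree joining its incident edges of $H$. Suppress all vertices of degree 2 by contracting tree edges. The tree of a vertex of degree $d$ in $H$ now has at most $d-3$ edges. So the resulting topological minor has at most $3|E(H)|$ edges. It contracts to $H$, so the tangle survives in it. ∎

*Remark.* For $k\le5$, a minimal pair has only one $k$-tangle, so its graph is an excluded minor for branch-width at most $k-1$. For $k=4$ these graphs are $K_5$, the cube, the octahedron and the Wagner graph [BT]. All four are internally 4-connected, which recovers the minor provided by [CK].

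## 5. Proof of Theorem 3

We construct a graph with a tangle $\mathcal T$ and a subgraph $R$ on the small side of a separation. We then show that $\mathcal T$ survives only if all edges of $R$ are kept, and that these edges carry a second tangle.

For odd $q$, put
$$n=3q+1,\qquad w=2q(q+1),\qquad c=\lceil 2w/n\rceil,\qquad t=cn.$$
Given a large $k$, take the largest odd $q$ with $t<k$. Then $n$ is even, and
$$2w\le t<2w+n,\qquad c\le n/2\le2q,\qquad c=(\tfrac49+o(1))n,\qquad k=(\tfrac49+o(1))n^2.$$

### 5.1 The construction

**Lemma 5.1.** *For large $q$ there is a bipartite graph with sides $M$ and $F$, where $|M|=2q$ and $|F|=3q$, such that:*

- **(W1)** *vertices of $M$ have degree $q+1$, and vertices of $F$ have degree at least 2;*
- **(W2)** *every set of at most $2q$ vertices of $F$ can be matched into $M$;*
- **(W3)** *every set of at least $q^{2/3}$ vertices of $M$ has at least $3q-q^{2/3}$ neighbours.*

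*Proof.* Give each vertex of $M$ an independent, uniformly random neighbourhood of size $q+1$. The probability that (W3) fails is at most $2^{5q}(2/3)^{q^{4/3}}=o(1)$.

The union of two neighbourhoods has expected size more than $5q/3$, and a vertex of $F$ has expected degree more than $2q/3$. By Hoeffding's inequality, with probability $1-o(1)$ all these unions have size at least $3q/2$, and all these degrees are at least $q/2$.

In such a graph, any $s\ge1$ vertices of $M$ have at least $q+s$ neighbours. This is clear for $s=1$. For $2\le s\le q/2$, use the bound on unions. For $q/2<s\le3q/2$, use (W3). For $s>3q/2$, the bound on degrees shows that every vertex of $F$ is a neighbour.

Hall's theorem now matches $M$ onto any $2q$ vertices of $F$, which gives (W2). ∎

Take a vertex $f_{ij}=f_{ji}$ for each pair of distinct $i,j\in[n]$, and take disjoint sets $M_1,\dots,M_n$ of size $2q$. For each $i$, place a copy of the graph from Lemma 5.1 between $M_i$ and $\{f_{ij}:j\ne i\}$. Call the resulting graph $R$. By (W2):

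> **(P)** If $I,J\subseteq[n]$ are disjoint and each has size at most $2q$, then $R$ contains disjoint paths of the form $M_i$–$f_{ij}$–$M_j$, one for each $(i,j)\in I\times J$.

Choose $T_i\subseteq M_i$ of size $c$, and let $T=\bigcup_i T_i$. Form $G$ from $R$ by adding:

- a set $U$ of $k-w$ new vertices;
- for each $i$, a clique $C_i$ on $3k$ new vertices, completely joined to $M_i$;
- for each $i$, a clique $D_i$ on $3k$ new vertices, completely joined to $T_i\cup U$.

An edge set $Z$ *holds* one of these cliques if some vertex of the clique has all its edges in $Z$. If $\lambda(Z)<k$, then exactly one of $Z$ and $E-Z$ holds each clique. If three sets of order less than $k$ cover $E$, then each clique has a vertex outside all three boundaries, so one of the sets holds it.

Let $\mathcal T$ consist of the sets of order less than $k$ that hold fewer than $n/2$ of the $D_i$.

**Lemma 5.2.** *$\mathcal T$ is a $k$-tangle.*

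*Proof.* Suppose that $\lambda(Z)<k$, and that each of $Z$ and $E-Z$ holds some $D_i$. We claim that one of them holds at most $q$ of the $C_i$ and fewer than $n/2$ of the $D_i$.

We have $U\subseteq\partial Z$, so $|\partial Z-U|<w$. Let $I=\{i:Z\text{ holds }C_i\}$. If $q<|I|<n-q$, then (P) gives $|I|(n-|I|)\ge w$ disjoint paths in $R$ that all meet $\partial Z$. This is impossible, so by symmetry we may assume $|I|\le q$.

Suppose $Z$ holds at least $n/2$ of the $D_i$. Choose $I'\supseteq I$ of size $n/2$ such that $Z$ holds $D_i$ for all $i\in I'-I$. For these $i$ we have $T_i\subseteq\partial Z$, because $E-Z$ holds $C_i$. Applying (P) to $I$ and $[n]-I'$ gives
$$|\partial Z-U|\ge c\,(n/2-|I|)+|I|\,n/2\ge cn/2\ge w.$$
This contradiction proves the claim.

The claim gives (T1), and (T3) is clear. If three members of $\mathcal T$ cover $E$, then each must hold some $D_i$. By the claim, together they hold at most $3q<n$ of the $C_i$, a contradiction. ∎

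### 5.2 Minors in which the tangle survives

Fix a minor $H$ of $G$ with a $k$-tangle $\mathcal S$ that lifts to $\mathcal T$.

**Lemma 5.3.** *We have $E(R)\subseteq E(H)$. If two vertices of $R$ are identified in $H$, then both lie in $T$.*

*Proof.* Let $E_j$ be the set of edges incident with $M_j\cup C_j\cup D_j$. These sets partition $E$. For $|I|\le q$, the union $E_I=\bigcup_{j\in I}E_j$ has order at most $|U|+q(2q+1)<k$, and it belongs to $\mathcal T$.

Fix $i$, and partition $[n]-i$ into three sets $I_1,I_2,I_3$ of size $q$. Let $Z_s$ consist of $E_{I_s}$ and the edges between $M_i$ and $\{f_{ij}:j\in I_s\}$. Add the remaining edges of $E_i$ to $Z_1$. Then $Z_1,Z_2,Z_3$ partition $E$, and
$$\partial Z_s\subseteq U\cup M_i\cup\{f_{jl}:j\in I_s,\ l\notin I_s+i\}.\tag{4}$$
The set on the right has size $(k-w)+2q+2q^2=k$.

Each $Z_s$ is covered by the two small sets $E_{I_s}$ and $E_i$. So, by (S) and (T2) for $\mathcal S$, the three sets $Z_s\cap E(H)$ cannot all have order less than $k$ in $H$. The same holds after moving edges of $E_i$ between the parts. We contradict this in each of the following cases.

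*An edge $fm$ of $R$, with $m\in M_i$, is deleted.* Choose $I_1=\{j:f_{ij}\in N_R(m)-f\}$, which has size $q$ by (W1). All other edges at $m$ lie in $Z_1$. So, after the deletion, $m$ lies in none of the three boundaries.

*An edge $fm$ of $R$, with $m\in M_i$, is contracted.* By (W1), the vertex $f$ has another neighbour $m'\in M_i$. Choose $I_1=\{j:f_{ij}\in N_R(m')-f\}$, and move $fm'$ into $Z_1$. Now (4) holds with $m'$ replaced by $f$. In $H$, the vertices $f$ and $m$ count only once.

*Two vertices of $M_i$ are identified.* Then (4) directly bounds all three orders in $H$ by $k-1$.

So none of these cases occurs. Finally, in $G-E(R)$ each $f_{ij}$ is isolated, and $T_i$ separates $M_i-T_i$ from every other $M_j$. This gives the second assertion. ∎

Let $Y_i$ be the set of edges of $H$ that are incident with $D_i$ in $G$. Put $X=E(H)-\bigcup_i Y_i$. The corresponding sets in $G$ have boundaries $T_i\cup U$ and $T$, and they belong to $\mathcal T$. Hence $Y_i,X\in\mathcal S$ and $\lambda_H(X)\le t$.

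**Lemma 5.4.** *If $X\subseteq X'\in\mathcal S$, then $\lambda_H(X')\ge t-2n$.*

*Proof.* Suppose not. Then $\lambda_H(X')\le2w-c-2$. Let $U'$ be the set of vertices of $H$ whose branch sets meet $U$. No edge of $R$ is contracted, so a vertex outside $U'$ is incident with at most one $Y_i$. Therefore
$$|\partial_HY_i-U'|\le c,\qquad \partial_H(Y_i-X')-U'\subseteq\partial_HX'\cap V_H(Y_i).$$
Choose $Y_i'\in\{Y_i,\,Y_i-X'\}$ to minimise $d_i=|\partial_HY_i'-U'|$. Then $d_i\le c$ and $\sum_i d_i\le2w-c-2$. Also $Y_i'\in\mathcal S$, by (S).

Take a longest initial segment of $[n]$ on which the $d_i$ sum to less than $w$. If it is not all of $[n]$, its sum is at least $w-c$. So the remaining $d_i$ also sum to less than $w$.

Within either of these two groups, every union of sets $Y_i'$ has order less than $|U|+w=k$. By repeated use of (S), the union of each group belongs to $\mathcal S$. These two unions and $X'$ cover $E(H)$, a contradiction. ∎

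### 5.3 The second tangle

For $Z\subseteq E(H)$, call a vertex of $R$ *in* if all its $R$-edges lie in $Z$, *out* if none do, and *split* otherwise. Give each $f_{ij}$ weight $1$, $0$ or $\frac12$, respectively. Let $\nu(Z)$ be the average of these weights.

Then $\nu(E(H)-Z)=1-\nu(Z)$. Moreover, the values of $\nu$ on any cover of $E(H)$ sum to at least 1.

**Lemma 5.5.** *If $k$ is sufficiently large, then every $Z\in\mathcal S$ has $\nu(Z)<0.48$ or $\nu(Z)>0.96$.*

*Proof.* By (S) and Lemma 5.4, we have $\lambda_H(Z\cup X)\ge t-2n$. Submodularity therefore gives $\lambda_H(Z\cap X)\le k+2n$.

Let $\Gamma$ consist of the split vertices of $R$ and the vertices of $T$ that are in. Choose one vertex of $T$ from the branch set of each vertex of $\partial_HX$. By Lemma 5.4, at most $2n$ vertices of $T$ are not chosen. By Lemma 5.3, the set $\Gamma$ without these unchosen vertices maps injectively into $\partial_H(Z\cap X)$. Hence
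$$|\Gamma|\le k+4n=(\tfrac49+o(1))n^2.\tag{5}$$

Classify the indices $i\in[n]$ as follows:

- $i$ is *outer* if at least $q^{2/3}$ vertices of $M_i$ are out;
- $i$ is *inner* if it is not outer and at least $q^{2/3}$ vertices of $M_i$ are in;
- otherwise $i$ is *open*.

Let $\alpha n$ indices be inner, and let $\sigma n$ be inner or open. Let $\varphi n^2$ of the vertices $f_{ij}$ be split, and write $\nu=\nu(Z)$.

By (W3), with $o(n^2)$ exceptions in total, $f_{ij}$ is not in if one of its indices is outer, and is not out if one of its indices is inner. So, up to errors $o(1)$,
$$\varphi\ge\alpha(1-\sigma),\qquad \nu\le\sigma^2+\varphi,\qquad 1-\nu\le(1-\alpha)^2+\varphi.\tag{6}$$
An inner index contributes at least $c-q^{2/3}$ vertices of $M_i$ to $\Gamma$. An open index contributes at least $2q-2q^{2/3}$. So (5) gives, again up to $o(1)$,
$$\tfrac23\sigma-\tfrac29\alpha+\varphi\le\tfrac49.\tag{7}$$

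These errors are uniform in $H$ and $Z$. By compactness, it suffices to show that exact solutions of (6) and (7) in $[0,1]$ with $\alpha\le\sigma$ have $\nu=1$ or $\nu\le\frac{17}{36}<0.48$. Every such solution satisfies
$$\tfrac23\sigma+\alpha(\tfrac79-\sigma)\le\tfrac49.\tag{8}$$

Suppose first that $\sigma>\frac79$. Then (8) and $\alpha\le\sigma$ give $(1-\sigma)(\sigma-\frac49)\le0$, so $\sigma=1$. Now (7) forces $\alpha=1$ and $\varphi=0$, and (6) gives $\nu=1$.

Suppose instead that $\sigma\le\frac79$. Then $d:=\frac23-\sigma\ge0$ by (8). From (6) and (7),
$$\nu\le\tfrac49+\tfrac29\alpha-\sigma d.$$
If $\sigma\le\frac12$, then $\frac29\alpha-\sigma d\le\sigma(\sigma-\frac49)\le\frac1{36}$. If $\sigma>\frac12$, then (8) gives $\alpha\le6d/(1+9d)\le\sqrt d$, so
$$\tfrac29\alpha-\sigma d\le\tfrac29\sqrt d-\tfrac d2\le\tfrac2{81}<\tfrac1{36}.$$
In both cases $\nu\le\frac{17}{36}$. ∎

**Proof of Theorem 3.** Define
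$$\mathcal S'=\{Z\subseteq E(H):\lambda_H(Z)<k,\ \nu(Z)<\tfrac12\}.$$
By Lemma 5.5, no set of order less than $k$ has $\nu=\frac12$. So $\mathcal S'$ satisfies (T1). It clearly satisfies (T3).

A member of $\mathcal S'$ either belongs to $\mathcal S$ and has $\nu<0.48$, or has its complement in $\mathcal S$ and has $\nu<0.04$. Three members covering $E(H)$ cannot all belong to $\mathcal S$. Their values of $\nu$ would therefore sum to less than $0.48+0.48+0.04=1$, which is impossible.

Thus $\mathcal S'$ is a $k$-tangle of $H$. It differs from $\mathcal S$, since $X\in\mathcal S$ and $\nu(X)=1$. ∎

## 6. Open questions

We do not decide the conjecture for $k$ between 6 and the threshold in Theorem 3, and we have not computed that threshold.

The best exponent in part 1 of Theorem 1 lies between 2 and 7. The lower bound holds because large grids have $k$-tangles, while planar graphs with $m$ edges have branch-width $O(\sqrt m)$.
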